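\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}

\title{Limit laws for the colored HOMFLY-PT polynomials of large torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
After a standard normalization, the colored HOMFLY-PT polynomial of the torus
knot $T(m,n)$ has nonnegative coefficients. For every color, we determine the
limiting distribution of these coefficients as $m$ and $n$ tend to infinity.
The limit depends only on the color, and its Laplace transform is the
expectation of a Schur function of the Airy point process. For one-row colors
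we recover the moments of the stochastic heat equation. In that case the limit
is not normal unless the color is a single box, and we describe it by means of
intersection local times of Brownian bridges.
\end{abstract}

\section{Introduction}

Quantum invariants of torus knots are closely tied to enumerative
combinatorics and to representation theory. We first recall some of these
ties and the asymptotic question to which they lead.

The HOMFLY-PT polynomial of $T(m,n)$ was computed by Jones \cite{J}. Up to a
monomial, one of its extreme coefficients in the variable $A$ is the rational
$q$-Catalan polynomial (cf.\ \cite{G}). This polynomial has nonnegative
coefficients, so it defines a probability distribution. Chen, Wang and Wang
\cite{CWW} proved that the distribution is asymptotically normal for the
ordinary $q$-Catalan numbers. General criteria covering polynomials of this
kind were later given in \cite{HZ} and \cite{BKS}. All of these arguments use
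the fact that the polynomial is a product of cyclotomic factors.

A knot has a HOMFLY-PT invariant for each partition $\lambda$, called the
color. For torus knots these invariants are given by the formula of Rosso and
Jones (\cite{RJ}, \cite{LZ}). It is an alternating sum, and in general it does
not factor. Etingof, Gorsky and Losev \cite{EGL} identified the sum with a
character of a rational Cherednik algebra, and deduced that it has nonnegative
coefficients once its denominator is cleared. For one-row colors, Panfil,
Sto\v{s}i\'c and Su{\l}kowski \cite{PSS} related the extreme coefficients to
lattice paths and quivers. Matrix integrals and free fermion formulas for the
colored invariants are found in \cite{BEM} and \cite{DPSS}. For a fixed knot
and large colors, quantum invariants of torus knots lead to characters of
$W$-algebras (\cite{K}; see also \cite{HJO}).

In the present work we fix the color and let the knot grow. By \cite{EGL},
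each color gives a family of probability distributions, and we ask what
replaces the normal law of \cite{CWW}. As far as we know, this question has
been answered only for the single box. We know of no published conjecture for
the answer, and we do not claim to settle one. We determine the limit for
every color and with no condition on the ratio $m/n$.

Here is the result in more detail. Let $\lambda$ be a partition of $N$, let
$f^\lambda$ be the number of standard tableaux of shape $\lambda$, and fix
$y=-A\ge 0$. Let $P_\lambda(y,q)$ be the normalized invariant of $T(m,n)$
defined in (\ref{P}) below, and let $X_\lambda$ be the random variable with
\[
\EE\, q^{X_\lambda}=P_\lambda(y,q)/P_\lambda(y,1).
\]
There is an explicit scale $\sigma=\sigma(m,n,y)$, equal to $\sqrt{mn(m+n)}$
when $y=0$, such that $X_\lambda/\sigma$ converges, with all its moments, as
$\min(m,n)\to\infty$. The limit $Y_\lambda$ does not depend on $y$. It is
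determined by
\[
\EE\, e^{-\tau Y_\lambda}=\frac{N!}{f^\lambda}\,(\sqrt{2\pi}\,\tau)^N\;
\EE\, s_\lambda(e^{c\xi_1},e^{c\xi_2},\dots),\qquad \tau>0,\quad c=(\tau^2/2)^{1/3},
\]
where $\xi_1>\xi_2>\cdots$ is the Airy point process. For the one-row color we
obtain
\[
Y_{(N)}\ \stackrel{d}{=}\ G-\sum_{1\le i<j\le N}L_{ij}.
\]
Here $L_{ij}$ is the intersection local time of the $i$-th and $j$-th of $N$
independent Brownian bridges, and $G$ is an independent centered normal
variable of variance $N/12$.

The proof evaluates the Rosso--Jones sum on monomial symmetric functions
instead of Schur functions. The result is a contour integral containing a
Cauchy determinant. The saddle point has the same width as the shift in this
determinant, so the determinant survives in the limit, and it produces the
Airy process. The integral is obtained by the double contour technique that
Okounkov \cite{O1} developed for Schur measures, and it is related to the
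fermionic formulas of \cite{DPSS}. The passage from the Airy process to the
stochastic heat equation is a theorem of Borodin and Gorin \cite{BG}.

The paper is arranged as follows. Section 2 fixes notation and states the
results that we quote. In Section 3 we derive the integral formula and compute
the total mass and the mean of our distributions exactly. The main theorem is
proved in Section 4. In Section 5 we treat one-row and one-column colors and
say what remains open.

\section{Preliminaries}

We use the notation of \cite{M} for the ring $\Lambda$ of symmetric functions
over $\mathbb{Q}$. We write $\lambda'$ for the transpose of a partition
$\lambda$, and
\[
\kappa(\lambda)=\sum_{(i,j)\in\lambda}(j-i)
\]
for the sum of its contents. The involution $\omega$ satisfies
$\omega s_\lambda=s_{\lambda'}$ and $\omega p_r=(-1)^{r-1}p_r$. For
$f\in\Lambda$, let $f\circ p_n$ be the result of replacing each $x_i$ by
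$x_i^n$. For a sequence $\kk=(k_1,\dots,k_r)$ of positive integers, set
\[
p_\kk=p_{k_1}\cdots p_{k_r},\qquad
\widetilde m_\kk=\sum_{i_1,\dots,i_r\ \mathrm{distinct}}x_{i_1}^{k_1}\cdots x_{i_r}^{k_r}.
\]
The functions $\widetilde m_\kk$ span $\Lambda$ together with $1$. The
difference $p_\kk-\widetilde m_\kk$ is a linear combination of functions
$\widetilde m_{\kk'}$ in which $\kk'$ has fewer than $r$ entries.

Throughout, $m,n\ge2$ are coprime integers, $y\ge0$ is fixed, and
\[
[r]=q^{-r/2}-q^{r/2}.
\]
Let $\varepsilon$ be the ring homomorphism on $\Lambda$ with
$\varepsilon(p_r)=(1-(-y)^r)/[r]$. For $0<q<1$ we have
\begin{equation}\label{H}
H(z):=\sum_{r\ge0}\varepsilon(h_r)z^r=\prod_{j\ge1}\frac{1+yzq^{j-1/2}}{1-zq^{j-1/2}}.
\end{equation}
Define a linear functional $E$ on $\Lambda$ by
\begin{equation}\label{E}
E(f)=\sum_\mu c_\mu\, q^{-\frac mn\kappa(\mu)}\,\varepsilon(s_\mu),
\qquad\mbox{where}\quad f\circ p_n=\sum_\mu c_\mu s_\mu .
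\end{equation}
The Rosso--Jones formula (\cite{RJ}, \cite{LZ}) says that $E(s_\lambda)$ is
the unreduced $\lambda$-colored HOMFLY-PT invariant of $T(m,n)$ at $A=-y$, up
to a monomial factor and the convention on mirror images. For
$\lambda\vdash N$ we put
\begin{equation}\label{P}
P_\lambda(y,q)=[1][2]\cdots[N]\,E(s_\lambda).
\end{equation}

\begin{theorem}\label{positive} {\rm (\cite{EGL})}
Up to a power of $q$, the function $P_\lambda(y,q)$ is a polynomial in $y$ and
$q$ with nonnegative integer coefficients.
\end{theorem}

In the terms of \cite{EGL}, $E(s_\lambda)$ is the sum over $k$ of $y^k$ times
the graded dimension of
$\mathrm{Hom}_{S_{nN}}(\bigwedge^k\mathbb{C}^{nN},L(n\lambda))$. Here
$L(n\lambda)$ is the irreducible module of lowest weight $n\lambda$ for the
rational Cherednik algebra of $S_{nN}$ with parameter $m/n$. Positivity holds
because this module is free of finite rank over $\mathbb{C}[p_1,\dots,p_N]$.

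We shall see in Proposition \ref{mean} that $P_\lambda(y,1)>0$. Hence there is
a finitely supported random variable $X_\lambda$ with
$\EE\,q^{X_\lambda}=P_\lambda(y,q)/P_\lambda(y,1)$.

The Airy point process $\xi_1>\xi_2>\cdots$ is the determinantal process on
$\mathbb{R}$ with kernel
$\int_0^\infty \mathrm{Ai}(x+s)\mathrm{Ai}(x'+s)\,ds$. Its correlation
functions have the following Laplace transforms.

\begin{theorem}\label{airy} {\rm (\cite{O2}, \cite{BG})}
For $c_1,\dots,c_r>0$,
\[
\EE\sum_{i_1,\dots,i_r\ \mathrm{distinct}}\ \prod_{a=1}^r e^{c_a\xi_{i_a}}
=\int_{\mathbb{R}^r}\det\left[\frac1{\frac{c_a+c_b}2+\ii(v_a-v_b)}\right]_{a,b=1}^r
\prod_{a=1}^r e^{c_a^3/12-c_av_a^2}\,\frac{dv_a}{2\pi}.
\]
\end{theorem}

For $\tau>0$ and $f\in\Lambda$, we write
\[
\mathcal{A}_\tau(f)=\EE\,f(e^{c\xi_1},e^{c\xi_2},\dots),\qquad c=(\tau^2/2)^{1/3}.
\]
Take $c_a=ck_a$ and $u_a=\sqrt{2c}\,v_a$ in Theorem \ref{airy}. Since
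$c\sqrt{2c}=\tau$, we get
\begin{equation}\label{airyint}
\mathcal{A}_\tau(\widetilde m_\kk)
=\int_{\mathbb{R}^r}\det\left[\frac1{\frac{(k_a+k_b)\tau}2+\ii(u_a-u_b)}\right]_{a,b=1}^r
\prod_{a=1}^r e^{k_a^3\tau^2/24-k_au_a^2/2}\,\frac{du_a}{2\pi}.
\end{equation}

Finally, we recall the theorem of Curtiss \cite{C}. Suppose that the moment
generating functions of a sequence of random variables converge pointwise on
$\mathbb{R}$ to a finite function. Then the sequence converges in
distribution, and the limit has that function as its moment generating
function. The exponential moments are then bounded, so all moments converge as
well.

\section{Symmetry, contour integrals, and the mean}

We begin with the effect of transposing the color.

\begin{lemma}\label{symmetry}
If $f\in\Lambda$ is homogeneous of degree $N$, then
\[
E(\omega f)\big|_{q\mapsto q^{-1}}=(-1)^NE(f).
\]
In particular, $P_{\lambda'}(y,q^{-1})=P_\lambda(y,q)$, and $X_{\lambda'}$ has
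the same distribution as $-X_\lambda$.
\end{lemma}
{\em Proof:} Evaluating on power sums shows that
\[
(\omega f)\circ p_n=(-1)^{N(n-1)}\,\omega(f\circ p_n),\qquad
\varepsilon(\omega g)\big|_{q\mapsto q^{-1}}=(-1)^{\deg g}\,\varepsilon(g)
\]
for homogeneous $g$. Also $\kappa(\mu')=-\kappa(\mu)$. Substituting in
(\ref{E}), we find the sign $(-1)^{N(n-1)+nN}=(-1)^N$. The second statement
follows because each $[r]$ changes sign under $q\mapsto q^{-1}$. \hfill$\Box$

\medskip

For $k\ge1$, let
\[
J_k=\left\{-\tfrac{mk-1}2,\,-\tfrac{mk-3}2,\,\dots,\,\tfrac{mk-1}2\right\},\qquad
F_k(z)=z^{-nk}\prod_{j\in J_k}\frac{1+yzq^j}{1-zq^j}.
\]
The set $J_k$ has $mk$ elements.

\begin{proposition}\label{integral}
Let $0<q<1$, let $\kk=(k_1,\dots,k_r)$ have sum $N$, and let
$0<R<q^{(mN-1)/2}$. Then
\begin{equation}\label{contour}
E(\widetilde m_\kk)=\oint\!\cdots\!\oint
\det\left[\frac{z_b}{q^{-mk_a/2}z_a-q^{mk_b/2}z_b}\right]_{a,b=1}^r
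\prod_{a=1}^rF_{k_a}(z_a)\,\frac{dz_a}{2\pi\ii z_a},
\end{equation}
where each variable runs over the circle of radius $R$.
\end{proposition}
{\em Proof:} Fix $M\ge nN$. For $\alpha\in\mathbb{Z}_{\ge0}^M$, put
\[
s_\alpha=\det(h_{\alpha_i-i+j})_{i,j=1}^M,\qquad
\kappa(\alpha)=\frac12\sum_{i=1}^M\Big((\alpha_i-i+\tfrac12)^2-(i-\tfrac12)^2\Big).
\]
Either $s_\alpha=0$, or the numbers $\alpha_i-i$ are a rearrangement of the
numbers $\mu_i-i$ for a partition $\mu$. In the second case
$s_\alpha=\pm s_\mu$ and $\kappa(\alpha)=\kappa(\mu)$. Suppose that
$g\in\Lambda$ has degree $nN$ and that
$g(x_1,\dots,x_M)=\sum_\alpha g_\alpha x^\alpha$. Multiplying by the
Vandermonde determinant shows that $g=\sum_\alpha g_\alpha s_\alpha$.

We apply this to $g=\widetilde m_\kk\circ p_n$. Its monomials are indexed by
distinct $i_1,\dots,i_r\in\{1,\dots,M\}$. The corresponding $\alpha$ has
$\alpha_{i_a}=nk_a$ and all other entries zero, and so
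\[
q^{-\frac mn\kappa(\alpha)}=\prod_{a=1}^rq^{mk_a(i_a-(1+nk_a)/2)}.
\]

To compute $\varepsilon(s_\alpha)$, write $\eta_l=\varepsilon(h_l)$ and
$1/H(w)=\sum_{l\ge0}\bar\eta_lw^l$, with $\eta_l=\bar\eta_l=0$ for $l<0$.
Multiply the matrix $(\eta_{\alpha_i-i+j})$ on the right by
$(\bar\eta_{l-j})_{j,l}$, which is the inverse of the unitriangular matrix
$(\eta_{j-i})_{i,j}$. Each row with $\alpha_i=0$ becomes the $i$-th unit
vector. Therefore
\[
\varepsilon(s_\alpha)=\det\big[K_{k_a}(i_a,i_b)\big]_{a,b=1}^r,\qquad
K_k(i,l)=\sum_{j\ge1}\eta_{nk-i+j}\,\bar\eta_{l-j}.
\]
This determinant does not involve $M$, and it vanishes if two of the $i_a$
coincide. Hence, for every $M\ge nN$,
\begin{equation}\label{sum}
E(\widetilde m_\kk)=\sum_{i_1,\dots,i_r=1}^M\det\big[K_{k_a}(i_a,i_b)\big]
\prod_{a=1}^rq^{mk_a(i_a-(1+nk_a)/2)}.
\end{equation}

Choose $0<R_0<1$ so small that $H$ has no zero or pole in $|z|\le R_0$. Let
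the variables $z$ run over $|z|=R_0$ and the variables $w$ over
$|w|=q^{1/2}R_0$. Summing a geometric series in $w/z$ gives
\[
K_k(i,l)=\oint\!\oint\frac{H(z)}{H(w)}\,z^{i-nk}w^{-l}\,\frac w{z-w}\,
\frac{dz}{2\pi\ii z}\frac{dw}{2\pi\ii w}.
\]
Using $z_a$ in row $a$ and $w_b$ in column $b$, we obtain
\[
\det\big[K_{k_a}(i_a,i_b)\big]=\oint\!\cdots\!\oint\det\left[\frac{w_b}{z_a-w_b}\right]
\prod_{a=1}^r\frac{H(z_a)}{H(w_a)}\,z_a^{-nk_a}\Big(\frac{z_a}{w_a}\Big)^{i_a}
\frac{dz_a}{2\pi\ii z_a}\frac{dw_a}{2\pi\ii w_a}.
\]
Since $|q^{mk_a}z_a/w_a|<1$, we may let $M\to\infty$ in (\ref{sum}) under the
integral sign. The sum over $i_a$ gives
\[
\sum_{i\ge1}\Big(\frac{q^{mk_a}z_a}{w_a}\Big)^i=\frac{q^{mk_a}z_a}{w_a-q^{mk_a}z_a}.
\]
The factor $w_a$ in column $a$ cancels the pole at $w_a=0$, and the poles
$w_a=z_b$ lie outside the contour. So the integral over $w_a$ is the residue
at $w_a=q^{mk_a}z_a$, and $E(\widetilde m_\kk)$ equals
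\[
\oint\!\cdots\!\oint\det\left[\frac{q^{mk_b}z_b}{z_a-q^{mk_b}z_b}\right]
\prod_{a=1}^rq^{-mk_a(1+nk_a)/2}\,z_a^{-nk_a}\,\frac{H(z_a)}{H(q^{mk_a}z_a)}\,
\frac{dz_a}{2\pi\ii z_a}.
\]

Now replace $z_a$ by $q^{-mk_a/2}z_a$. By (\ref{H}), the integrand becomes
that of (\ref{contour}), with $z_a$ on the circle of radius
$R_a=q^{mk_a/2}R_0$. This integrand is holomorphic whenever the radii satisfy
\[
0<R_a<q^{(mk_a-1)/2},\qquad q^{-mk_a/2}R_a>q^{mk_b/2}R_b\quad\mbox{for all }a,b.
\]
These conditions are convex in the variables $\log R_a$. They hold for the
present radii and also for $R_1=\dots=R_r=R$, so we may move to the latter.
\hfill$\Box$

\medskip

As a first application, we let $q$ tend to $1$ with the knot fixed. Let $b_k$
be the coefficient of $z^{nk}$ in $\big((1+yz)/(1-z)\big)^{mk}$. It is
positive.

\begin{proposition}\label{mean}
For $\lambda\vdash N$ we have
\[
P_\lambda(y,1)=f^\lambda\Big(\frac{b_1}m\Big)^N,\qquad
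\EE\,X_\lambda=-\kappa(\lambda)\,\frac{m\,b_2}{2b_1^2}.
\]
\end{proposition}
{\em Proof:} Put $q=e^{-t}$ and let $t\to0^+$ in (\ref{contour}), with
$R=1/2$. After multiplication by $t$, the entries of the matrix are uniformly
bounded. The diagonal entries then tend to $1/(mk_a)$, and the entry $(a,b)$
tends to $0$ when $z_a\ne z_b$. By dominated convergence,
\[
t^rE(\widetilde m_\kk)\longrightarrow\prod_{a=1}^r\frac{b_{k_a}}{mk_a}.
\]
The same limit holds for $t^rE(p_\kk)$, since $p_\kk-\widetilde m_\kk$
involves only shorter sequences. By the Frobenius formula,
\[
s_\lambda=\frac{f^\lambda}{N!}\Big(p_1^N+\kappa(\lambda)\,p_2p_1^{N-2}\Big)
+(\mbox{terms $p_\kk$ with at most $N-2$ factors}),
\]
where the second term is absent for $N=1$. The function $t^NE(p_1^N)$ is
meromorphic in $t$, and it is even by Lemma \ref{symmetry}. Also
$[1]\cdots[N]=N!\,t^N(1+O(t^2))$. It follows that
\[
P_\lambda(y,e^{-t})=f^\lambda\Big(\frac{b_1}m\Big)^N
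\Big(1+t\,\kappa(\lambda)\frac{m\,b_2}{2b_1^2}+O(t^2)\Big),
\]
which gives both formulas. \hfill$\Box$

\begin{remark}\em
For the trefoil take $(m,n)=(3,2)$ and $y=0$, so that $b_1=6$ and $b_2=126$.
Here $P_{(2)}=q^{-17/2}(1+q^3+q^4+q^6)$. Its mass is $4$ and its mean is
$-21/4$, as Proposition \ref{mean} predicts.
\end{remark}

\section{Proof of the main result}

We first define the scale. The function $\frac z{1-z}+\frac{yz}{1+yz}$
increases from $0$ to $\infty$ on $(0,1)$. Let $\zeta\in(0,1)$ be the point
where it equals $n/m$, and set
\[
\beta=\frac\zeta{(1-\zeta)^2}+\frac{y\zeta}{(1+y\zeta)^2},\qquad
\sigma=\sqrt{m^3\beta},\qquad
\Phi=\zeta^{-n}\Big(\frac{1+y\zeta}{1-\zeta}\Big)^m.
\]
For $y=0$ we have $\zeta=n/(m+n)$ and $\sigma=\sqrt{mn(m+n)}$. All limits
below are taken along an arbitrary sequence of coprime pairs with
$\min(m,n)\to\infty$.

\begin{theorem}\label{main}
Fix $y\ge0$.
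\begin{enumerate}
\item Let $f\in\Lambda$ be homogeneous of degree $N$, let $\tau>0$, and let
$q=e^{-\tau/\sigma}$. Then
\[
\Phi^{-N}E(f)\longrightarrow\mathcal{A}_\tau(f).
\]
\item Let $\lambda\vdash N$. Then $X_\lambda/\sigma$ converges in
distribution, and with all moments, to a random variable $Y_\lambda$. For
$\tau>0$,
\[
\EE\,e^{-\tau Y_\lambda}=\frac{N!}{f^\lambda}(\sqrt{2\pi}\,\tau)^N\mathcal{A}_\tau(s_\lambda),
\qquad
\EE\,e^{\tau Y_\lambda}=\frac{N!}{f^\lambda}(\sqrt{2\pi}\,\tau)^N\mathcal{A}_\tau(s_{\lambda'}).
\]
In particular, the law of $Y_\lambda$ depends neither on $y$ nor on the
sequence of knots.
\end{enumerate}
\end{theorem}
{\em Proof:} Put $\delta=1-\zeta$ and $\gamma=m/\sigma$, so that
$m\beta\gamma^2=1$. Implied constants may depend on $y$, $\tau$ and $N$, but
not on $m$ or $n$. From the definitions,
\begin{equation}\label{bounds}
\frac nm\le(1+y)\frac\zeta\delta,\qquad
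\frac\zeta{\delta^2}\le\beta\le(1+y)\frac\zeta{\delta^2}.
\end{equation}
The first inequality gives $\zeta\ge n/(n+(1+y)m)$. Therefore
\begin{equation}\label{small}
\Big(\frac\gamma\delta\Big)^2=\frac1{m\beta\delta^2}\le\frac1{m\zeta}
\le\frac1m+\frac{1+y}n\longrightarrow0.
\end{equation}
In particular, $\gamma\to0$ and $\sigma\to\infty$.

We study $F_k$, for $k\le N$, on the circle $|z|=\zeta$. In this part of the
proof we also allow $\tau=0$. Note that $q^j=e^{-\gamma\tau j/m}$. By
(\ref{small}), we have $\zeta q^{-(mN-1)/2}<1$ once $\min(m,n)$ is large, so
the circle is admissible in Proposition \ref{integral}.

We first find the pointwise limit. Let
\[
g(v)=\log(1+y\zeta e^v)-\log(1-\zeta e^v).
\]
Then $g'(0)=n/m$ and $g''(0)=\beta$. For complex $v$ with $|v|\le\delta/4$, we
have $|1-\zeta e^v|\ge\delta/2$ and $|1+y\zeta e^v|\ge1$. Hence
$g'''(v)=O(\zeta/\delta^3)=O(\beta/\delta)$ there, and
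\[
g(v)=g(0)+\frac nmv+\frac\beta2v^2+O\big(\beta|v|^3/\delta\big).
\]
Fix $u\in\mathbb{R}$ and take $v=\gamma(\ii u-\tau j/m)$ with $j\in J_k$. By
(\ref{small}), these points eventually satisfy $|v|\le\delta/4$. We have
\[
\sum_{j\in J_k}j=0,\qquad\sum_{j\in J_k}j^2=\frac{(mk)^3-mk}{12}.
\]
Using $m\beta\gamma^2=1$, we find that the sum of the values $g(v)$ over
$j\in J_k$ is
\[
mk\,g(0)+\ii\gamma nku-\frac{ku^2}2+\frac{\tau^2}{24}\Big(k^3-\frac k{m^2}\Big)
+O_u(\gamma/\delta).
\]
The term $\ii\gamma nku$ is cancelled by the factor $z^{-nk}$ in $F_k$, and so
\begin{equation}\label{pointwise}
\Phi^{-k}F_k(\zeta e^{\ii\gamma u})\longrightarrow e^{k^3\tau^2/24-ku^2/2}.
\end{equation}

Next we give an integrable bound. Let $\rho=\zeta q^j$ with $j\in J_k$. By
(\ref{small}), we eventually have $\rho\ge\zeta/2$ and $0<1-\rho\le2\delta$.
For $|\theta|\le\pi$, we then have $|1+y\rho e^{\ii\theta}|\le1+y\rho$ and
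\[
|1-\rho e^{\ii\theta}|^2=(1-\rho)^2+4\rho\sin^2\frac\theta2
\ge(1-\rho)^2\Big(1+\frac{\zeta\theta^2}{2\pi^2\delta^2}\Big).
\]
By (\ref{bounds}), $\zeta\gamma^2/\delta^2\ge1/((1+y)m)$. Put
$c_0=1/(2\pi^2(1+y))$. For $|u|\le\pi/\gamma$ we obtain
\begin{equation}\label{dominate}
\big|F_k(\zeta e^{\ii\gamma u})\big|
\le F_k(\zeta)\Big(1+\frac{c_0u^2}m\Big)^{-mk/2}
\le\frac{F_k(\zeta)}{1+c_0u^2/2},
\end{equation}
where the last step is Bernoulli's inequality. The numbers
$\Phi^{-k}F_k(\zeta)$ are bounded, by (\ref{pointwise}) at $u=0$.

We now prove (1), so $\tau>0$. By linearity we may take
$f=\widetilde m_\kk$. In (\ref{contour}), take $R=\zeta$ and substitute
$z_a=\zeta e^{\ii\gamma u_a}$. Then $dz_a/(2\pi\ii z_a)=\gamma\,du_a/(2\pi)$.
Absorb one factor $\gamma$ into each row of the matrix. Its entries become
\[
\frac\gamma{e^{\gamma(k_a\tau/2+\ii(u_a-u_b))}-e^{-\gamma k_b\tau/2}}.
\]
They are bounded in absolute value by
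$\gamma/(e^{\gamma k_a\tau/2}-1)\le2/\tau$, and they converge pointwise to
\[
\frac1{(k_a+k_b)\tau/2+\ii(u_a-u_b)}.
\]
By (\ref{pointwise}), (\ref{dominate}) and dominated convergence,
$\Phi^{-N}E(\widetilde m_\kk)$ tends to the integral in (\ref{airyint}). This
proves (1).

For (2), observe that $b_k$ is the integral of $F_k(z)\,dz/(2\pi\ii z)$ over
$|z|=\zeta$ when $q=1$. Applying (\ref{pointwise}) and (\ref{dominate}) with
$\tau=0$, we get
\begin{equation}\label{bk}
b_k\sim\frac{\gamma\,\Phi^k}{\sqrt{2\pi k}}.
\end{equation}
Hence, by Proposition \ref{mean},
\[
P_\lambda(y,1)\sim f^\lambda\Big(\frac\Phi{\sqrt{2\pi}\,\sigma}\Big)^N.
\]
For $q=e^{-\tau/\sigma}$ with $\tau>0$, we have
$[1]\cdots[N]\sim N!\,(\tau/\sigma)^N$. Together with (1), this gives
\[
\EE\,e^{-\tau X_\lambda/\sigma}=\frac{P_\lambda(y,q)}{P_\lambda(y,1)}
\longrightarrow\frac{N!}{f^\lambda}(\sqrt{2\pi}\,\tau)^N\mathcal{A}_\tau(s_\lambda).
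\]
By Lemma \ref{symmetry}, $\EE\,e^{\tau X_\lambda/\sigma}$ converges to the
same expression with $\lambda'$ in place of $\lambda$. Thus the moment
generating functions of $X_\lambda/\sigma$ converge to a finite limit at every
real point. Curtiss's theorem now completes the proof. \hfill$\Box$

\begin{corollary}
We have $\EE\,Y_\lambda=-\frac{\sqrt\pi}2\,\kappa(\lambda)$.
\end{corollary}
{\em Proof:} By (\ref{bk}), $mb_2/(2b_1^2)\sim\sqrt\pi\,\sigma/2$. Now use
Proposition \ref{mean} and the convergence of moments. \hfill$\Box$

\begin{remark}\em
For $N=1$, formula (\ref{airyint}) gives
$\EE\,e^{-\tau Y_{(1)}}=e^{\tau^2/24}$. So $Y_{(1)}$ is normal with variance
$1/12$. The case $y=0$, $m=n+1$ is the theorem of \cite{CWW}.
\end{remark}

\begin{remark}\em
The theorem also covers torus links. Up to a monomial, the invariant of
$T(dm,dn)$ with components colored by $\lambda^1,\dots,\lambda^d$ is
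$E(s_{\lambda^1}\cdots s_{\lambda^d})$ (see \cite{LZ}), so part (1) applies to
it directly. Expand the product in Schur functions. By Proposition \ref{mean},
the limit law is then the mixture of the laws of the $Y_\lambda$ with weights
proportional to $f^\lambda$ times the Littlewood--Richardson coefficient of
$s_\lambda$.
\end{remark}

\section{The one-row and one-column cases}

Let $Z(T,x)$ be the solution of the stochastic heat equation
\[
\partial_TZ=\tfrac12\partial_x^2Z+Z\dot W,\qquad Z(0,\cdot)=\delta_0,
\]
where $\dot W$ is space-time white noise. Its logarithm is the narrow wedge
solution of the KPZ equation. Let $B_1,\dots,B_N$ be independent standard
Brownian bridges from $0$ to $0$ on $[0,1]$, and let
\[
L_{ij}=\int_0^1\delta_0\big(B_i(t)-B_j(t)\big)\,dt
\]
be their intersection local times. We quote two formulas, valid for $\tau>0$.
The first is the moment identity of Borodin and Gorin \cite{BG}:
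\begin{equation}\label{match}
\mathcal{A}_\tau(h_N)=\frac{e^{N\tau^2/24}}{N!}\,\EE\,Z(\tau^2,0)^N.
\end{equation}
The second is the Feynman--Kac formula for the moments (\cite{BC}, \cite{N}),
after Brownian scaling:
\begin{equation}\label{FK}
\EE\,Z(\tau^2,0)^N=(\sqrt{2\pi}\,\tau)^{-N}\,\EE\exp\Big(\tau\sum_{i<j}L_{ij}\Big).
\end{equation}

\begin{theorem}
Let $G$ be a centered normal variable of variance $N/12$, independent of the
bridges. Then
\[
Y_{(N)}\stackrel d=G-\sum_{i<j}L_{ij},\qquad
Y_{(1^N)}\stackrel d=G+\sum_{i<j}L_{ij}.
\]
These laws are not normal if $N\ge2$. Moreover, for $\tau>0$,
\[
\frac{P_{(N)}(y,e^{-\tau/\sigma})}{P_{(N)}(y,1)}\longrightarrow
(\sqrt{2\pi}\,\tau)^N\,e^{N\tau^2/24}\;\EE\,Z(\tau^2,0)^N.
\]
\end{theorem}
{\em Proof:} We have $s_{(N)}=h_N$ and $f^{(N)}=1$. The last statement
therefore follows from Theorem \ref{main} and (\ref{match}). By (\ref{FK}),
the variables $Y_{(N)}$ and $G-\sum_{i<j}L_{ij}$ have the same Laplace
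transform for $\tau>0$. Both transforms are finite on all of $\mathbb{R}$,
hence analytic, and so the two laws agree. The formula for $Y_{(1^N)}$ follows
from Lemma \ref{symmetry}.

If $G+\sum_{i<j}L_{ij}$ were normal, then division of Laplace transforms would
show that $\log\EE\,e^{\tau\sum L_{ij}}$ is a polynomial of degree at most $2$
in $\tau$. So $\sum_{i<j}L_{ij}$ would be normal or constant. For $N\ge2$ this
is impossible, because the sum is nonnegative and not constant. \hfill$\Box$

\begin{remark}\em
The local time at zero of a standard Brownian bridge has the Rayleigh density
$xe^{-x^2/2}$, $x>0$. Hence $L_{12}$ has density $2xe^{-x^2}$. So $Y_{(1,1)}$
is the sum of a variable with this density and an independent normal variable
of variance $1/6$. Its mean is $\sqrt\pi/2$ and its variance is $7/6-\pi/4$.
\end{remark}

\begin{remark}\em
Two natural questions remain open. For colors other than rows and columns,
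such as $(2,1)$, Theorem \ref{main} determines $Y_\lambda$ through its Laplace
transform, but we have no construction of it from Brownian paths. Also, our
theorem concerns distribution functions and moments. We do not prove a local
limit theorem for the individual coefficients of $P_\lambda$.
\end{remark}

\begin{thebibliography}{DPSS}

\bibitem[BC]{BC} L. Bertini and N. Cancrini, The stochastic heat equation:
Feynman--Kac formula and intermittence, {\em J. Statist. Phys.} {\bf 78}
(1995), 1377--1401.

\bibitem[BKS]{BKS} S. Billey, M. Konvalinka and J. Swanson, Asymptotic
normality of the major index on standard tableaux, {\em Adv. in Appl. Math.}
{\bf 113} (2020), 101972.

\bibitem[BG]{BG} A. Borodin and V. Gorin, Moments match between the KPZ
equation and the Airy point process, {\em SIGMA} {\bf 12} (2016), 102.

\bibitem[BEM]{BEM} A. Brini, B. Eynard and M. Mari\~no, Torus knots and mirror
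symmetry, {\em Ann. Henri Poincar\'e} {\bf 13} (2012), 1873--1910.

\bibitem[CWW]{CWW} W. Y. C. Chen, C. J. Wang and L. X. W. Wang, The limiting
distribution of the coefficients of the $q$-Catalan numbers, {\em Proc. Amer.
Math. Soc.} {\bf 136} (2008), 3759--3767.

\bibitem[C]{C} J. H. Curtiss, A note on the theory of moment generating
functions, {\em Ann. Math. Statist.} {\bf 13} (1942), 430--433.

\bibitem[DPSS]{DPSS} P. Dunin-Barkowski, A. Popolitov, S. Shadrin and
A. Sleptsov, Combinatorial structure of colored HOMFLY-PT polynomials for
torus knots, {\em Commun. Number Theory Phys.} {\bf 13} (2019), 763--826.

\bibitem[EGL]{EGL} P. Etingof, E. Gorsky and I. Losev, Representations of
rational Cherednik algebras with minimal support and torus knots, {\em Adv.
Math.} {\bf 277} (2015), 124--180.

\bibitem[G]{G} E. Gorsky, $q,t$-Catalan numbers and knot homology,
{\em Contemp. Math.} {\bf 566} (2012), 213--232.

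\bibitem[HJO]{HJO} Y. Huang, R. Jiang and A. Oblomkov, Quot scheme of points
on torus knot singularities, arXiv:2608.16086.

\bibitem[HZ]{HZ} H.-K. Hwang and V. Zacharovas, Limit distribution of the
coefficients of polynomials with only unit roots, {\em Random Structures
Algorithms} {\bf 46} (2015), 707--738.

\bibitem[J]{J} V. F. R. Jones, Hecke algebra representations of braid groups
and link polynomials, {\em Ann. of Math.} {\bf 126} (1987), 335--388.

\bibitem[K]{K} S. Kanade, Coloured $\mathfrak{sl}_r$ invariants of torus knots
and characters of $W_r$ algebras, {\em Lett. Math. Phys.} {\bf 113} (2023).

\bibitem[LZ]{LZ} X.-S. Lin and H. Zheng, On the Hecke algebras and the colored
HOMFLY polynomial, {\em Trans. Amer. Math. Soc.} {\bf 362} (2010), 1--18.

\bibitem[M]{M} I. G. Macdonald, {\em Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[N]{N} M. Nica, Intermediate disorder limits for multi-layer
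semi-discrete directed polymers, {\em Electron. J. Probab.} {\bf 26} (2021).

\bibitem[O1]{O1} A. Okounkov, Infinite wedge and random partitions,
{\em Selecta Math.} {\bf 7} (2001), 57--81.

\bibitem[O2]{O2} A. Okounkov, Generating functions for intersection numbers on
moduli spaces of curves, {\em Int. Math. Res. Not.} (2002), 933--957.

\bibitem[PSS]{PSS} M. Panfil, M. Sto\v{s}i\'c and P. Su{\l}kowski,
Donaldson--Thomas invariants, torus knots, and lattice paths, {\em Phys. Rev.
D} {\bf 98} (2018), 026022.

\bibitem[RJ]{RJ} M. Rosso and V. Jones, On the invariants of torus knots
derived from quantum groups, {\em J. Knot Theory Ramifications} {\bf 2}
(1993), 97--112.

\end{thebibliography}

\end{document}
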